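\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tp}{\operatorname{ga-tp}}
\newcommand{\gaS}{\operatorname{ga-S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\sub}{\prec_{\K}}

\begin{document}

\title[A short proof of upward categoricity]{A short proof of upward
categoricity from a successor in Tame Abstract Elementary Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


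\begin{abstract}
We give a short proof of the theorem of Grossberg and VanDieren that a
$\chi$-tame abstract elementary class with amalgamation, joint embedding
and arbitrarily large models, if categorical in $\lambda^+$ for some
$\lambda>\LS(\K)$ with $\lambda\geq\chi$, is categorical in every larger
cardinal. We quote only the existence of Ehrenfeucht--Mostowski models
and the homogeneity of saturated models. There is no independence
relation, no limit model and no induction on cardinals.

The argument also gives their companion theorem, which starts from
categoricity in $\LS(\K)$ and $\LS(\K)^+$.
\end{abstract}

\maketitle

\section{Introduction}

Much of the model theory of abstract elementary classes (AECs) was
developed in pursuit of Shelah's analogue of Morley's theorem \cite{Mo}.
In its eventual form it reads as follows.

\begin{conjecture}\label{conj}
There is a threshold, depending only on $\LS(\K)$, such that an AEC $\K$
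categorical in one cardinal above the threshold is categorical in all of
them.
\end{conjecture}

Suppose that $\K$ has amalgamation, joint embedding and arbitrarily large
models. Then it has a monster model $\C$. The \emph{Galois-type}
$\tp(a/M)$ of an element $a$ is its orbit under the group $\Aut_M(\C)$ of
automorphisms fixing $M$ pointwise, and $\gaS(M)$ is the set of these
orbits. Following \cite{GrVa2}, $\K$ is \emph{$\chi$-tame} if distinct
types over a model of cardinality at least $\chi$ always have distinct
restrictions to some submodel of cardinality $\chi$.

Shelah \cite{Sh394} transferred categoricity downward from a large
successor cardinal in this setting. Grossberg and VanDieren showed that
tameness allows an upward transfer, first from two consecutive cardinals
\cite{GrVa1} and then from a single successor \cite{GrVa3}. Lessmann
\cite{Le} treated classes with $\LS(\K)=\aleph_0$. Our subject is the main
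theorem of \cite{GrVa3}.

\begin{theorem}[Grossberg and VanDieren]\label{main}
Let $\K$ be a $\chi$-tame AEC with amalgamation, joint embedding and
arbitrarily large models. If $\K$ is categorical in $\lambda^+$, where
$\lambda>\LS(\K)$ and $\lambda\geq\chi$, then $\K$ is categorical in every
$\mu\geq\lambda^+$.
\end{theorem}

A recent preprint \cite{Op} announces a proof of Conjecture \ref{conj}.
Theorem \ref{main} is a different assertion, since its $\lambda$ may be as
small as $\LS(\K)^+$, and we make no use of \cite{Op}.

The proof in \cite{GrVa3} has the shape of the Baldwin--Lachlan argument
\cite{BaLa}: find a minimal type without Vaughtian pairs, and use it to
show that large models are saturated. It draws on the existence and
extension properties of non-splitting, the uniqueness of limit models, and
the theorem that the union of a chain of saturated models is saturated.
This yields categoricity in $\lambda^{++}$, after which the transfer
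theorem of \cite{GrVa1} is invoked. The expositions in \cite{Ba} and
\cite{Bo} follow the same general plan. Vasey \cite{Va} gave another proof
through good frames and orthogonality calculus.

We keep the Baldwin--Lachlan shape and use none of these tools. Beyond the
monster model and Fodor's lemma, our only inputs are the textbook Facts
\ref{homog} and \ref{em}. Three observations make this possible.

\begin{enumerate}
\item A type over an Ehrenfeucht--Mostowski model on a limit ordinal is
described by a term and finitely many ordinals. This produces minimal
types in $\omega$ steps (Proposition \ref{density}). With Fodor's lemma it
also replaces the conjugation of types by non-splitting (Theorem
\ref{no vp}).

\item A greedy embedding places any model $A$ of cardinality greater than
$\LS(\K)$ in a rich extension, in which each new element realizes a type
over a small submodel of $A$ that $A$ omits (Lemma \ref{greedy}). So we
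need not know that a union of saturated models is saturated. It is enough
to enlarge the union to a saturated model while continuing to omit one
type (Proposition \ref{limit step}).

\item The same lemma finishes the proof in all cardinals above $\lambda^+$
at once (Theorem \ref{all sat}).
\end{enumerate}

Several ingredients are borrowed. Minimal types, and the use of a chain of
length $\lambda^+$ against Vaughtian pairs, come from \cite{Sh394}. The
construction in Lemma \ref{greedy} is that of Theorem 4.1 of \cite{GrVa1}
and Theorem 5.1 of \cite{GrVa3}, with the minimal type removed. The idea
of ruling out Vaughtian pairs for just one well-chosen minimal type is in
Section 6 of \cite{GrVa3}, and is related to the inevitable types of
\cite{Sh576}. Analysing types through terms is a familiar method; see
\cite{Mo}, \cite{Sh394} and \cite{ShVi}. Our contribution is the way these
ingredients are used in (1)--(3).

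\section{Preliminaries}

From now on $\K$ is an AEC with amalgamation, joint embedding and
arbitrarily large models, $\lambda\geq\LS(\K)$, and \emph{$\K$ is
categorical in $\lambda^+$}. Tameness and the inequality $\lambda>\LS(\K)$
are assumed only where stated.

Models are $\K$-substructures of $\C$, and embeddings are $\K$-embeddings.
Thus $M\subseteq N$ implies $M\sub N$, and every isomorphism between
models extends to an automorphism of $\C$. A type over $M$ is
\emph{non-algebraic} if one, and hence each, of its realizations lies
outside $M$. A submodel of $N$ is \emph{small} if its cardinality is less
than $\|N\|$. For $\mu>\LS(\K)$, a model $N$ is \emph{$\mu$-saturated} if
it realizes all types over its submodels of cardinality less than $\mu$.
It is \emph{saturated} if this holds for $\mu=\|N\|$.

The first fact is Shelah's lemma that saturated models are model
homogeneous, with its usual back-and-forth consequence.

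\begin{fact}[Lemma 0.26 of \cite{Sh576}; see Chapter 8 of \cite{Ba}]
\label{homog}
Let $\mu>\LS(\K)$.
\begin{enumerate}
\item If $N$ is $\mu$-saturated, and $D\sub N$ and $X\subseteq\C$ have
cardinality less than $\mu$, then some $f\in\Aut_D(\C)$ maps $X$ into $N$.
\item Any two saturated models $N,N'$ of cardinality $\mu$ are isomorphic.
Every embedding of a small submodel of $N$ into $N'$ extends to an
isomorphism $N\cong N'$.
\end{enumerate}
\end{fact}

The second holds in every AEC with arbitrarily large models.

\begin{fact}[Ehrenfeucht--Mostowski models; see Chapter 8 of \cite{Ba}]
\label{em}
There are a vocabulary $L'\supseteq L(\K)$ of cardinality at most
$\LS(\K)$ and, for each infinite linear order $I$, an $L'$-structure
generated by $I$ whose $L(\K)$-reduct $E(I)$ is in $\K$, such that
\begin{enumerate}
\item the quantifier-free $L'$-type of an increasing $n$-tuple from $I$
depends only on $n$, and not on the tuple or on $I$;
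\item for infinite $J\subseteq I$, the structure attached to $J$ is the
substructure generated by $J$, and $E(J)\sub E(I)$.
\end{enumerate}
\end{fact}

So $\|E(I)\|=|I|$ when $|I|\geq\LS(\K)$, the operation $E$ commutes with
unions of chains, and isomorphisms of orders induce isomorphisms of
models. In particular, for every $L'$-term $\tau$:
\begin{itemize}
\item[$(*)$] if finite tuples $\bar t,\bar u$ from $I$ have the same order
type over an infinite $J\subseteq I$, then $\tau(\bar t)$ and
$\tau(\bar u)$ have the same Galois-type over $E(J)$.
\end{itemize}
We regard $E(\lambda^+)$ as a submodel of $\C$. \emph{The letters
$\gamma,\delta,\varepsilon$ always denote limit ordinals in the interval
$[\LS(\K),\lambda^+)$.}

\begin{definition}
\begin{enumerate}
\item A model is \emph{standard} if it is isomorphic to some $E(\delta)$.
\item A \emph{scheme} $\sigma$ consists of an $L'$-term
$\tau(\bar x,y_0,\dots,y_{n-1})$ and a finite tuple $\bar s$ of ordinals
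below $\lambda^+$, its \emph{parameters}. For $t<\lambda^+$ above the
parameters, put
\[
\sigma(t):=\tau(\bar s,t,t+1,\dots,t+(n-1)).
\]
\item $T_\xi$ is the set of schemes with all parameters below the ordinal
$\xi$. For $\sigma\in T_\delta$, put
$\sigma_\delta:=\tp(\sigma(\delta)/E(\delta))$.
\end{enumerate}
\end{definition}

Clearly $|T_\xi|\leq|\xi|+\LS(\K)$. Two more properties are instances of
$(*)$.
\begin{itemize}
\item[(a)] If $\sigma\in T_\delta$ and $\delta\leq t<\lambda^+$, then
$\sigma(t)$ realizes $\sigma_\delta$. Hence $\sigma_\gamma$ extends
$\sigma_\delta$ for $\gamma\geq\delta$.
\item[(b)] Every element of $E(\lambda^+)$ realizes $\sigma_\delta$ for
some $\sigma\in T_\delta$.
\end{itemize}

The two lemmas below are known in substance; compare \cite{Sh394},
\cite{Le} and Chapters 8--11 of \cite{Ba}. We prove them in the form we
need.

\begin{lemma}\label{basic}
\begin{enumerate}
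\item Every model of cardinality $\lambda^+$ is saturated. Hence
$\gaS(E(\delta))=\{\sigma_\delta\mid\sigma\in T_\delta\}$.
\item Every standard model of cardinality greater than $\LS(\K)$ is
saturated.
\item A non-algebraic type over a standard model $M$ has a non-algebraic
extension to every model of cardinality at most $\lambda$ containing $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose there were $\lambda^+$ types over a model $M$ of cardinality
$\lambda$. Realize them in an extension of cardinality $\lambda^+$. By
categoricity we may take this to be $E(\lambda^+)$. Then $M$ lies in some
$E(\delta)$, which contradicts (b), as $|T_\delta|\leq\lambda$. So we can
build a chain of $\lambda^+$ models of cardinality $\lambda$, each
realizing all types over the earlier ones. Its union is saturated of
cardinality $\lambda^+$. Categoricity gives the first assertion, and then
(b) gives the second.

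(2) Let $|\delta|>\LS(\K)$. A small submodel of $E(\delta)$ lies in $E(J)$
for some infinite $J\subseteq\delta$ with $|J|<|\delta|$. Since $\delta$
is a disjoint union of $|\delta|$ intervals $[\xi,\xi+\omega)$, one of
them misses $J$. Form $I$ from $\delta$ by inserting $\lambda^+$ new
points between the first two points of that interval. By (1), $E(I)$
realizes every type over $E(J)$. Each finite tuple from $I$ has the same
order type over $J$ as a tuple from $\delta$. By $(*)$, $E(\delta)$ also
realizes every type over $E(J)$.

(3) By (1) we may take the type to be $\sigma_\delta$. It suffices to find
$\lambda^+$ realizations, so by (a) it suffices to show that
$\sigma(\gamma)\neq\sigma(\varepsilon)$ whenever
$\delta\leq\gamma<\varepsilon$. Pick $t<\delta$ above the parameters of
$\sigma$. If $\sigma(\gamma)=\sigma(\varepsilon)$, then
$\sigma(t)=\sigma(\varepsilon)$ by Fact \ref{em}(1). But
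$\sigma(t)\in E(\delta)$, so $\sigma_\delta$ would be algebraic.
\end{proof}

\begin{lemma}\label{omega}
If $\langle M_n\mid n<\omega\rangle$ is increasing, $p_n\in\gaS(M_n)$ and
each $p_{n+1}$ extends $p_n$, then some element of $\C$ realizes every
$p_n$.
\end{lemma}

\begin{proof}
Let $a_n$ realize $p_n$, and choose $f_n\in\Aut_{M_n}(\C)$ with
$f_n(a_{n+1})=a_n$. Put $g_0:=\id$ and $g_{n+1}:=g_n\circ f_n$. Then
$g_n(a_n)=a_0$, and the maps $g_n\restriction M_n$ increase. Extend their
union to $g\in\Aut(\C)$. The automorphism $g^{-1}\circ g_n$ fixes $M_n$
and sends $a_n$ to $g^{-1}(a_0)$, so $g^{-1}(a_0)$ is as required.
\end{proof}

\section{Minimal Types}

We test minimality on standard models only.

\begin{definition}
A non-algebraic type over a standard model $M$ is \emph{minimal} if it has
at most one non-algebraic extension to each standard model of cardinality
$\|M\|$ containing $M$.
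\end{definition}

Such an extension exists by Lemma \ref{basic}(3), and it is clearly
minimal again.

\begin{proposition}[Density of Minimal Types]\label{density}
Let $\LS(\K)\leq\kappa\leq\lambda$. Every non-algebraic type $p$ over a
standard model of cardinality at most $\kappa$ extends to a minimal type
over a standard model of cardinality $\kappa$.
\end{proposition}

\begin{proof}
We may assume that $p\in\gaS(E(\delta))$ with $\delta<\kappa^+$. For each
pair of schemes $\sigma,\rho$ such that
$\sigma_\varepsilon\neq\rho_\varepsilon$ for some $\varepsilon<\kappa^+$
above their parameters, choose one such $\varepsilon$. Let $C$ be the set
of $\gamma\in[\kappa,\kappa^+)$ that exceed all the ordinals chosen for
pairs from $T_\gamma$. Since $|T_\xi|\leq\kappa$ for $\xi<\kappa^+$, the
set $C$ is a club in $\kappa^+$. By (a):
\begin{itemize}
\item[$(**)$] if $\gamma\in C$, $\sigma,\rho\in T_\gamma$ and
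$\sigma_\gamma=\rho_\gamma$, then $\sigma_\varepsilon=\rho_\varepsilon$
for all $\varepsilon\in[\gamma,\kappa^+)$.
\end{itemize}

Suppose the conclusion fails. We choose $\gamma_0<\gamma_1<\cdots$ in $C$,
an increasing sequence of non-algebraic extensions
$p_n\in\gaS(E(\gamma_n))$ of $p$, and schemes $\sigma^n\in T_{\gamma_n}$
such that
\[
p_n=\sigma^n_{\gamma_n}\qquad\text{and}\qquad
p_{n+1}\neq\sigma^n_{\gamma_{n+1}}.
\]
Take any $\gamma_0\geq\delta$ in $C$. Lemma \ref{basic} provides $p_0$,
and provides $\sigma^n$ once $p_n$ is known. As $p_n$ is not minimal, it
has two distinct non-algebraic extensions to some standard model $N$ of
cardinality $\kappa$. The model $E(\kappa^+)$ is saturated, by Lemma
\ref{basic}(1) or (2). So after applying an automorphism over
$E(\gamma_n)$, we may assume that $N\sub E(\gamma_{n+1})$ for some
$\gamma_{n+1}>\gamma_n$ in $C$. By Lemma \ref{basic}(3) both types have
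non-algebraic extensions to $E(\gamma_{n+1})$. At least one of these
differs from $\sigma^n_{\gamma_{n+1}}$; call it $p_{n+1}$.

Let $\gamma:=\sup_n\gamma_n$. By Lemmas \ref{omega} and \ref{basic}(1)
there is $\rho\in T_\gamma$ such that $\rho_\gamma$ extends every $p_n$.
Choose $n$ with $\rho\in T_{\gamma_n}$. Then $\rho$ and $\sigma^n$ give
the same type at $\gamma_n$ and different types at $\gamma_{n+1}$. This
contradicts $(**)$.
\end{proof}

Tameness enters the proof only through the next statement.

\begin{proposition}\label{unique}
Suppose that $\K$ is $\lambda$-tame. Let $p\in\gaS(M)$ be minimal with
$\|M\|=\lambda$, and let $M\sub N$ with $\|N\|\geq\lambda^+$. Then any two
realizations of $p$ outside $N$ have the same type over $N$.
\end{proposition}

\begin{proof}
By tameness it is enough to compare their types over a given $D\sub N$ of
cardinality $\lambda$. The set $D\cup M$ lies in a submodel of $N$ of
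cardinality $\lambda^+$, which is a copy of $E(\lambda^+)$. Hence it lies
in a standard submodel of $N$ of cardinality $\lambda$. Over that model
the two types agree, by minimality.
\end{proof}

\section{Vaughtian Pairs}

A \emph{Vaughtian pair} for $p\in\gaS(M)$ is a pair of distinct models
$N,N'$ with $M\sub N\sub N'$ such that no element of $N'\setminus N$
realizes $p$. Our goal is a minimal type over a model of cardinality
$\lambda$ with no Vaughtian pair of larger models. We start with the
greedy embedding, which does not depend on categoricity.

\begin{definition}
Let $\|A\|>\LS(\K)$. An element $b$ is \emph{approximable in $A$} if
$\tp(b/D)$ is realized in $A$ for every small $D\sub A$. We say that $A$
is \emph{closed in} an extension $B$ if every element of $B$ that is
approximable in $A$ belongs to $A$.
\end{definition}

\begin{lemma}\label{greedy}
Let $A$ be a model of cardinality $\mu>\LS(\K)$.
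\begin{enumerate}
\item If there is a saturated model of cardinality $\mu$, then $A$ is
closed in some saturated extension of cardinality $\mu$.
\item If $A$ is not saturated, then $A$ is closed in some proper
extension.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $N$ is $\mu$-saturated, $B_0\sub N$ has cardinality $\mu$,
and $h_0$ embeds a small $A_0\sub A$ into $B_0$. We will find $B$ with
$B_0\sub B\sub N$ and an embedding $h:A\to B$ extending $h_0$ such that
$h(A)$ is closed in $B$.

Both parts follow by pulling $B$ back along an automorphism extending $h$.
For (1), let $N=B_0$ be saturated of cardinality $\mu$, and get $h_0$ from
Fact \ref{homog}(1). For (2), choose $A_0$ so that $A$ omits a type over
it, let $B_0\supseteq A_0$ realize that type, and put $N=\C$ and
$h_0=\id$. Then $h(A)$ omits the type, so $h(A)\neq B$.

Write $A=\{a_i\mid i<\mu\}$, and let $\langle(j_i,k_i)\mid i<\mu\rangle$
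list each pair in $\mu\times\mu$ unboundedly often. We build increasing
continuous sequences of models $A_i,B_i$ and embeddings $h_i:A_i\to B_i$,
for $i<\mu$, such that
\begin{enumerate}
\item[(i)] $A_i\sub A$ and $\|A_i\|\leq\|A_0\|+\LS(\K)+|i|$;
\item[(ii)] $B_i\sub N$ and $\|B_i\|=\mu$.
\end{enumerate}
Once $B_i$ is defined, we enumerate it as $\{b_{i,k}\mid k<\mu\}$.

At step $i$, ask whether $j_i\leq i$ and there are $c\in A$ and
$g\in\Aut(\C)$ extending $h_i$ with $g(c)=b_{j_i,k_i}$. If so, fix such
$c$ and $g$. If not, fix any $c\in A_i$ and any automorphism $g$ extending
$h_i$. Choose $A_{i+1}$ as in (i) containing $A_i\cup\{a_i,c\}$, and a
small $D\sub B_i$ containing $h_i(A_i)\cup\{g(c)\}$. By Fact
\ref{homog}(1), some $f\in\Aut_D(\C)$ maps $g(A_{i+1})$ into $N$. Put
$h_{i+1}:=(f\circ g)\restriction A_{i+1}$. This map extends $h_i$ and
sends $c$ to $g(c)$. Choose $B_{i+1}$ as in (ii) containing $B_i$ and the
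range of $h_{i+1}$.

Let $h:=\bigcup_i h_i$ and $B:=\bigcup_i B_i$. Suppose that $b=b_{j,k}$ is
approximable in $h(A)$, and choose $i\geq j$ with $(j_i,k_i)=(j,k)$. For
some $c\in A$, the elements $h(c)$ and $b$ have the same type over
$h(A_i)$. So some automorphism extending $h_i$ sends $c$ to $b$. The
answer at step $i$ was therefore yes, and $b\in h(A)$.
\end{proof}

The next proposition lets a chain of models omitting a type pass through
limit stages. We give its conclusion a name, because we will meet it again
in Section \ref{s:ls}.

\begin{notation}
For a type $p$ over a standard model $M$ of cardinality $\lambda$, let
$\Om(p)$ be the collection of standard models of cardinality $\lambda$
that contain $M$ and omit $p$. \emph{Condition} (H) is the conjunction of
the following.
\begin{itemize}
\item[(H1)] All standard models of cardinality $\lambda$ are isomorphic.
\item[(H2)] There is a minimal type $p$ over a model of cardinality
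$\lambda$ such that every increasing chain in $\Om(p)$ of length less than
$\lambda^+$ has an upper bound in $\Om(p)$.
\end{itemize}
\end{notation}

\begin{proposition}\label{limit step}
If $\lambda>\LS(\K)$, then \textup{(H)} holds.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}(2) and Fact \ref{homog}(2), the standard models of
cardinality $\lambda$ are exactly the saturated ones, and (H1) holds.

Choose a minimal $p\in\gaS(M)$ with $\|M\|=\lambda$ by Proposition
\ref{density}. If $\lambda$ is a successor $\kappa^+$, apply that
proposition twice, so that $p$ extends a minimal $p_0\in\gaS(M_0)$ with
$\|M_0\|=\kappa$.

Let $\langle A_i\mid i<\alpha\rangle$ be an increasing chain in $\Om(p)$
with $\alpha<\lambda^+$ a limit ordinal. Its union $A$ omits $p$. Passing
to a cofinal subchain, we may assume that $\alpha$ is a regular cardinal.
If $\alpha=\lambda$, then each small submodel of $A$ lies in some $A_i$,
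so $A$ is saturated and belongs to $\Om(p)$. Assume from now on that
$\alpha<\lambda$.

\begin{claim}\label{local}
If $\alpha+\LS(\K)\leq\theta<\lambda$, then every $X\subseteq A$ of
cardinality at most $\theta$ lies in a standard submodel of $A$ of
cardinality $\theta$.
\end{claim}

\begin{proof}[Proof of Claim \ref{local}]
For $i<\alpha$ we choose increasing sets $J_i\subseteq\lambda$, each of
cardinality $\theta$ and without a last element, and increasing embeddings
$f_i:E(J_i)\to A_i$ with $X\cap A_i$ in the range of $f_i$. At stage $i$,
Fact \ref{homog}(2) gives an isomorphism $F:E(\lambda)\cong A_i$ extending
$\bigcup_{j<i}f_j$. Take $J_i\supseteq\bigcup_{j<i}J_j$ of the required
kind with $F^{-1}(X\cap A_i)\subseteq E(J_i)$, and put
$f_i:=F\restriction E(J_i)$.

The order type of $\bigcup_iJ_i$ is a limit ordinal of cardinality
$\theta$. So the range of $\bigcup_if_i$ is the desired model.
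\end{proof}

Suppose that $\lambda$ is a limit cardinal. Given a small $D\sub A$, apply
the claim with $\theta>\|D\|+\alpha+\LS(\K)$. By Lemma \ref{basic}(2) the
resulting submodel of $A$ realizes every type over $D$. Again $A$ is
saturated and belongs to $\Om(p)$.

Suppose that $\lambda=\kappa^+$. The saturated model $M$ contains
$\lambda$ realizations of $p_0$. Otherwise they would all lie in a small
submodel containing $M_0$, and $M$ would omit a non-algebraic extension of
$p_0$ to that submodel, which exists by Lemma \ref{basic}(3).

By Lemma \ref{greedy}(1), $A$ is closed in a saturated model $B$ of
cardinality $\lambda$. We finish by showing that $B$ omits $p$. Suppose
that $d\in B$ realizes $p$, so that $d\notin A$. By the claim, any small
submodel of $A$ lies in a standard $D\sub A$ of cardinality $\kappa$
containing $M_0$. Choose $c\in M\setminus D$ realizing $p_0$. Both $c$ and
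$d$ realize $p_0$ outside $D$, so $\tp(c/D)=\tp(d/D)$ by the minimality of
$p_0$. Thus $d$ is approximable in $A$, although $A$ is closed in $B$.
This is a contradiction.
\end{proof}

\begin{theorem}\label{no vp}
Assume \textup{(H)}. There is a minimal type $r\in\gaS(M)$, with
$\|M\|=\lambda$, that has no Vaughtian pair $N,N'$ with
$\|N\|\geq\lambda^+$.
\end{theorem}

\begin{proof}
Call a type over a standard model of cardinality $\lambda$
\emph{unavoidable} if every proper standard extension of that model
realizes it.

Let $p$ be as in (H2). The collection $\Om(p)$ contains the domain of $p$,
and it has a maximal member $A$. For otherwise (H2) would give a strictly
increasing chain of length $\lambda^+$ in $\Om(p)$, whose union would omit
$p$, contrary to Lemma \ref{basic}(1). Every proper standard extension of
$A$ contains a realization of $p$, necessarily outside $A$. So the unique
non-algebraic extension of $p$ to $A$ is minimal and unavoidable.

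By (H1), $A\cong E(\delta)$ for every $\delta\geq\lambda$. Hence for each
such $\delta$ some scheme in $T_\delta$ gives a minimal unavoidable type
over $E(\delta)$. Its parameters are bounded below $\delta$, and
$|T_\xi|\leq\lambda$ for all $\xi<\lambda^+$. By Fodor's lemma there are a
single scheme $\sigma$ and a stationary $S\subseteq[\lambda,\lambda^+)$
such that $\sigma_\delta$ is minimal and unavoidable for every
$\delta\in S$. Put
\[
\delta_0:=\min S,\qquad M:=E(\delta_0),\qquad r:=\sigma_{\delta_0}.
\]

Let $M\sub N\sub N'$ with $\|N\|\geq\lambda^+$, and let
$b\in N'\setminus N$. We must realize $r$ in $N'\setminus N$. We may
assume that both models have cardinality $\lambda^+$. Indeed, choose
increasing chains $N_n\sub N$ and $N'_n\sub N'$ of models of that
cardinality, for $n<\omega$, with $M\sub N_0$,
$N_n\cup\{b\}\subseteq N'_n$ and $N'_n\cap N\subseteq N_{n+1}$. Then
$(\bigcup_nN'_n)\cap N=\bigcup_nN_n$, so it is enough to treat the two
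unions.

By Lemma \ref{basic}(1) and Fact \ref{homog}(2), we may apply an
automorphism over $M$ and assume that $N=E(\lambda^+)$. Fix
$F:E(\lambda^+)\cong N'$. For a club of $\delta<\lambda^+$ we have
\[
b\in F(E(\delta))\qquad\text{and}\qquad F(E(\delta))\cap N=E(\delta).
\]
Take such a $\delta$ in $S$. Then $F(E(\delta))$ is a proper standard
extension of $E(\delta)$, so it contains a realization $d$ of
$\sigma_\delta$. This type is non-algebraic, so $d\notin E(\delta)$ and
hence $d\notin N$. By (a), $d$ realizes $r$.
\end{proof}

\section{The Main Result}

A second application of Lemma \ref{greedy} now handles all larger
cardinals together.

\begin{theorem}\label{all sat}
Assume \textup{(H)} and that $\K$ is $\lambda$-tame. Then every model of
cardinality $\mu>\lambda^+$ is saturated. Consequently $\K$ is categorical
in every $\mu\geq\lambda^+$.
\end{theorem}

\begin{proof}
Take $r\in\gaS(M)$ from Theorem \ref{no vp}, and let $\|A\|>\lambda^+$.
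Since $A$ contains a copy of $E(\lambda^+)$, we may assume that $M\sub A$.
Suppose that $A$ is not saturated. By Lemma \ref{greedy}(2), $A$ is closed
in a proper extension $B$. By Theorem \ref{no vp}, some
$d\in B\setminus A$ realizes $r$.

Any small submodel of $A$ lies in a small $D\sub A$ with $M\sub D$ and
$\|D\|\geq\lambda^+$. Theorem \ref{no vp}, applied to the pair $D,A$,
gives a realization $c\in A\setminus D$ of $r$. By Proposition
\ref{unique}, $\tp(c/D)=\tp(d/D)$. Thus $d$ is approximable in $A$, which
contradicts the choice of $B$.

Categoricity follows from Fact \ref{homog}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\chi\leq\lambda$, the class is $\lambda$-tame. Since
$\lambda>\LS(\K)$, Proposition \ref{limit step} gives (H). Apply Theorem
\ref{all sat}.
\end{proof}

\section{Categoricity in $\LS(\K)$ and $\LS(\K)^+$}\label{s:ls}

The inequality $\lambda>\LS(\K)$ served only to verify (H). Categoricity
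in $\lambda$ makes that condition immediate, so we also recover Theorem
6.3 of \cite{GrVa3}.

\begin{theorem}[Grossberg and VanDieren]
Let $\K$ be an $\LS(\K)$-tame AEC with amalgamation, joint embedding and
arbitrarily large models. Categoricity in $\LS(\K)$ and in $\LS(\K)^+$
implies categoricity in every $\mu\geq\LS(\K)$.
\end{theorem}

\begin{proof}
Put $\lambda:=\LS(\K)$. Every model of cardinality $\lambda$ is isomorphic
to $E(\lambda)$, and so is standard. This gives (H1). Let $p$ be any
minimal type over a model of cardinality $\lambda$, as provided by
Proposition \ref{density}. The union of a nonempty chain in $\Om(p)$ of
length less than $\lambda^+$ is standard and omits $p$, which gives (H2).
Now apply Theorem \ref{all sat}.
\end{proof}

Grossberg and VanDieren ask whether categoricity in $\LS(\K)$ can be
dropped here when $\LS(\K)$ is uncountable. Our argument does not decide
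this, since Proposition \ref{limit step} uses submodels of cardinality
less than $\lambda$.

\end{document}
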